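\documentclass[12pt]{article}
\title{A Short Proof of Johnson's Theorem on Fields with Several Orderings and Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator*{\forkindep}{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Mm}{\mathfrak{M}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\ACVF}{\mathrm{ACVF}}
\newcommand{\ACF}{\mathrm{ACF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

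\begin{document}
\maketitle

\begin{abstract}
  Johnson proved that existentially closed fields with $n$ orderings,
  valuations, and $p$-valuations have burden $n$, and that their forking
  coincides with dividing and is computed in ACVF, RCF, and $p$CF.  We
  deduce these results from one lemma on amalgamation of fields, proved
  by averaging over a finite Galois group.
\end{abstract}

\section{Introduction}
Equip a field with a total of $n \ge 1$ orderings, valuations, and
$p$-valuations, subject to no compatibility conditions.  Van den Dries
\cite{LvdD} showed that the existentially closed structures of this
kind form an elementary class, and Johnson \cite{J} determined their
burden and their forking relation.  We give a short proof of Johnson's
results.

The setting is that of \cite{J}.  For each $1 \le i \le n$:
\begin{itemize}
\item $T_i$ is ACVF, RCF, or $p$CF, where the prime $p$ may depend on $i$.
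\item $\Ll_i$ is the language of rings together with, respectively, the
  relation $v(x) \ge v(y)$, the ordering, or Macintyre's power
  predicates.  Thus $T_i$ eliminates quantifiers.  Different values of
  $i$ use different relation symbols.
\item $(T_i)_\forall$ is the $\Ll_i$-theory of subfields of models of $T_i$.
\end{itemize}
Let $T^0 = \bigcup_i (T_i)_\forall$, and let $T$ be its model companion.
We prove that the following hold in every completion of $T$, in any
characteristic.
\begin{enumerate}
\item $T$ has the strict order property, and it has the independence
  property exactly when $n > 1$ (Theorem~\ref{thm-ip}).
\item Affine $m$-space has burden $mn$.  In particular, $T$ is strong
  and NTP$_2$ (Theorem~\ref{thm-burden}).
\item Let $A, B, C$ be subsets of $M \models T$, and let $M_i \models
  T_i$ extend $M \restriction \Ll_i$.  Then $A \forkindep_C B$ holds in
  $M$ exactly when it holds in all the $M_i$ (Theorem~\ref{thm-char}).
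\item Over any subset of the home sort, every forking formula divides
  (Theorem~\ref{thm-div}).
\end{enumerate}

Both (2) and (3) come down to showing that certain sequences of
formulas $\phi(x;a_1)$, $\phi(x;a_2)$, \ldots\ are not
$k$-inconsistent.  We may take $\phi$ to be existential, and we will
have a tuple $c$ such that each $\phi(c;a_j)$ has a witness in some
field $E_j$.  The $E_j$ can be amalgamated in each $T_i$ separately, but
the $n$ amalgams need not agree as fields.  If we move each amalgam by a
random field automorphism, then on average a fixed positive fraction of
the $E_j$ land in the same place in all $n$ amalgams.  The intersection
of the moved amalgams is a model of $T^0$ containing these $E_j$, and
existential closedness finishes the argument.

\subsection{Related work}
The proof in \cite{J} first eliminates quantifiers up to algebraic
covers, and then constructs a canonical Keisler measure on the
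completions of each quantifier-free type.  The construction begins by
intersecting random Galois conjugates of the $n$ closures of a field.
In general this intersection is too small to decide every formula, so
the step is iterated as a Markov chain.  One must then show that the
chain converges, and that its limit is well defined, has full support,
and is unchanged by regular extensions of the base.  A variant of the
measure is used in \cite{J2} for dependent valuations on algebraically
closed fields.

We take the idea of intersecting random conjugates from \cite[\S5]{J}.
Our observation is that a single step is enough, if it is applied to the
witnesses of an existential formula.  The intersection need not decide
anything, since a witness stays a witness in every extension.  This
removes the measure, the Markov chain, and the quantifier elimination
result for $T$.  The same lemma also supplies the ordinary amalgamation
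that we need.  The pigeonhole argument with dp-rank in
Theorem~\ref{thm-burden} is Johnson's, as are the use of quadratic
extensions in Theorem~\ref{thm-ip} and the gluing of $T_i$-types in
Section~\ref{sec-forking}.  No result of \cite{J} is assumed.

A second approach is due to Montenegro \cite{Mon}, for bounded pseudo
real closed and pseudo $p$-adically closed fields.  Montenegro and
Rideau-Kikuchi \cite{MR} extend it to bounded pseudo $T$-closed fields,
where they compute burden and characterize forking.  It proceeds through
a density theorem for definable sets and a 3-amalgamation theorem.  We
need neither of these, nor any information about the absolute Galois
groups of the models.  On the other hand, \cite{Mon} and \cite{MR} cover
many fields that are not treated here.  We also do not reprove the
separate result of \cite[\S4]{J} that simplifies the axioms of $T$ in a
special case.

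\subsection{Conventions}
All sets and tuples lie in the home sort.  We write $\forkindep$ for
non-forking and $\forkindep^\ACF$ for algebraic independence.  Subfields
often come with an enumeration and are treated as infinite tuples; a
formula $\phi(x;A)$ then mentions finitely many coordinates of $A$.  An
extension of a model of $T^0$ is understood to be a model of $T^0$.

We write $\Mm$ for a monster model of $T$, and $\Mm_i$ for a monster
model of $T_i$ containing $\Mm \restriction \Ll_i$ as a small
substructure.  Non-forking in $\Mm_i$ is written $\forkindep^{T_i}$.  By
quantifier elimination, its restriction to $\Mm$ is independent of the
choice of $\Mm_i$, and indiscernible sequences in $\Mm$ stay
indiscernible in $\Mm_i$.

\subsection{Outline}
Section~\ref{sec-facts} collects background on the theories $T_i$.
Section~\ref{sec-companion} contains the averaging lemma, which is the
heart of the paper.  We prove (1) and (2) in Section~\ref{sec-burden},
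and (3) and (4) in Section~\ref{sec-forking}.

\section{Background on ACVF, RCF, and $p$CF}\label{sec-facts}
A field extension $F/K$ is \emph{regular} if $F$ is linearly disjoint
from $K^{alg}$ over $K$.  This holds if $F/K$ is purely transcendental,
or if $K$ is perfect and relatively algebraically closed in $F$.

\begin{fact}[{\cite[VIII, \S4]{Lang}}]\label{regular}
A tower of regular extensions is regular.  If $F/K$ is regular, $K
\subseteq E$, and $E \forkindep^\ACF_K F$, then $EF = \Frac(E \otimes_K
F)$ and $EF/E$ is regular.
\end{fact}

\begin{fact}[{\cite[Theorem 1.2]{CK}}]\label{ck}
In an NTP$_2$ theory, if no complete type over $C$ forks over $C$, then
every formula that forks over $C$ divides over $C$.
\end{fact}

For the rest of this section, work in a monster model of one of the $T_i$.

\begin{fact}\label{local}~
\begin{description}
\item[(a)] $\acl(C)$ is the relative algebraic closure of the field
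  generated by $C$.
\item[(b)] Given an $m$-tuple $c$ and $m+1$ mutually indiscernible
  sequences, at least one of the sequences is indiscernible over $c$.
\item[(c)] If $a \forkindep_C B$, then every infinite $C$-indiscernible
  sequence in $B$ is indiscernible over $Ca$.
\item[(d)] Every formula that forks over a set $C$ divides over $C$.
\end{description}
\end{fact}
For (a), see \cite{LvdD-dim}.  Part (b) combines dp-minimality
\cite{DGL} with subadditivity of dp-rank \cite{KOU}.  Part (c) holds in
any NIP theory \cite[Proposition 2.1]{HP}.  Part (d) is
\cite[Corollary 1.3]{CK} for ACVF and RCF.  For $p$CF it follows from
Fact~\ref{ck}, because definably closed sets are models
\cite{LvdD-skolem}.

\begin{lemma}\label{free}~
\begin{description}
\item[(a)] If $E$ and $F$ are small subfields containing a field $K$,
  then $E' \forkindep^\ACF_K F$ for some $E' \equiv_K E$.
\item[(b)] If $a \forkindep_C B$, then $a \forkindep^\ACF_C B$.
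\end{description}
\end{lemma}
\begin{proof}
(a) By compactness we may assume $E/K$ has a finite transcendence basis
$t_1, \ldots, t_s$.  Using Fact~\ref{local}(a), move each $t_l$ in turn
out of $F(t_1,\ldots,t_{l-1})^{alg}$ by an automorphism fixing
$K(t_1,\ldots,t_{l-1})$.

(b) Otherwise there are $C \subseteq D \subseteq BC$ and $b \in B$ with
$b$ algebraic over $Da$ but not over $D$.  Take a polynomial $P(X,Y)$
over $D$ such that $P(a,Y)$ is non-zero and vanishes at $b$.  The
formula ``$P(x,Y)$ is non-zero and vanishes at $b$'' divides over $C$,
as witnessed by any infinite sequence of distinct $D$-conjugates of $b$.
\end{proof}

The next lemma is a simple form of an array argument from \cite[\S3]{CK}.

\begin{lemma}\label{witness}
Let $K \subseteq E$ be small subfields, and suppose $\phi(x;E)$ divides
over $K$, where $|x| = m$.  Then there are $K$-conjugates $E_0, E_1,
\ldots$ of $E$, algebraically independent from each other over $K$, such
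that $\{\phi(x;E_r) : r < \omega\}$ is $(m+1)$-inconsistent.
\end{lemma}
\begin{proof}
Let $I$ be a $K$-indiscernible sequence witnessing the dividing.
Lemma~\ref{free}(a) gives an array whose rows $I_0, I_1, \ldots$ are
$K$-conjugates of $I$, and in which every vertical path is algebraically
independent over $K$.  These conditions are expressed by a partial type
over $K$ (fix a transcendence basis of $E/K$), and they survive passing
to subsequences of the rows.  By Ramsey's theorem and compactness, we
may therefore assume the rows are mutually indiscernible.  Let $E_r$ be
the first term of $I_r$.  If some $c$ satisfied $m+1$ of the formulas
$\phi(x;E_r)$, then by Fact~\ref{local}(b) it would satisfy $\phi$ along
a whole row, contrary to the choice of $I$.
\end{proof}

\section{Amalgamation in the Model Companion}\label{sec-companion}
\subsection{Basic Properties}
To make a pure field into a model of $T^0$, one chooses a
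$(T_i)_\forall$-structure on it for each $i$ separately.  By quantifier
elimination in the $T_i$, tuples with the same quantifier-free type
generate isomorphic models of $T^0$.

The models of $T$ are the existentially closed models of $T^0$, and
every model of $T^0$ extends to one.  Since $T$ is model complete, each
formula is equivalent to an existential one, and embeddings between
models are elementary.  Any $M \models T$ is infinite and perfect.
Indeed, in positive characteristic every $T_i$ is ACVF, and valuations
extend to $M^{alg}$, so $M = M^{alg}$.  Hence \emph{$M$ is regular over
each of its relatively algebraically closed subfields}, and in
particular over its elementary submodels.

\begin{remark}
Positive characteristic is not treated explicitly in \cite{LvdD}, so we
recall why $T$ exists in general.  Consider the following condition on
$K \models T^0$.
\begin{quote}
Let $\mathfrak{p} \subseteq K[x]$ be a prime ideal with zero set $V$,
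and let $\theta_i(x)$ be quantifier-free $\Ll_i$-formulas over $K$.  If
for each $i$ the formula $x \in V \wedge \theta_i(x)$ has dimension
$\dim K[x]/\mathfrak{p}$ in a model of $T_i$ extending $K$, then some
point of $V(K)$ satisfies every $\theta_i$.
\end{quote}
The dimension of a formula is the greatest transcendence degree over $K$
of a solution in an elementary extension.  So the hypothesis says
precisely that $\Frac(K[x]/\mathfrak{p})$ can be made into an extension
of $K$ in which $x$ satisfies every $\theta_i$.  Thus existentially
closed models satisfy the condition.  For the converse, given a tuple in
an extension of $K$, take $\mathfrak{p}$ to be its ideal and take the
$\theta_i$ from its quantifier-free type.  Finally, the condition is an
axiom scheme.  Primality of an ideal is first-order in the coefficients
of its generators \cite{DS}, and dimension is definable in families in
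ACF and in each $T_i$ \cite{LvdD-dim}, hence definable without
quantifiers.
\end{remark}

\subsection{Averaging}

\begin{lemma}\label{average}
Let $F \models T^0$.  For $1 \le j \le N$, let $K_j$ be a subfield of
$F$ with $F/K_j$ regular, and let $E_j \models T^0$ extend $K_j$.
Suppose $E_j/K_j$ has a finite transcendence basis $t_j$ with
$[E_j : K_j(t_j)] \le d$.  Then $F$ has an extension $F' \models T^0$
such that $E_j$ embeds into $F'$ over $K_j$ for at least $N/d^{n-1}$
values of $j$.
\end{lemma}
\begin{proof}
Regard the $t_j$ as disjoint tuples of indeterminates over $F$.  Form
the pure fields $R = F(t_1,\ldots,t_N)$ and $\Omega = R^{alg}$.

Fix $i$, and put $F \restriction \Ll_i$ inside a monster model of $T_i$.
By quantifier elimination and Lemma~\ref{free}(a), we can embed each
$E_j \restriction \Ll_i$ into this model over $K_j$, so that its image
is algebraically independent over $K_j$ from the compositum of $F$ and
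the earlier images.  The images of $t_1, \ldots, t_N$ are then jointly
algebraically independent over $F$.  So the compositum of $F$ and all
the images is a finite extension of a copy of $R$, and can be identified
with a subfield of $\Omega$.  We obtain
\begin{itemize}
\item a field $R \subseteq R_i \subseteq \Omega$, with a
  $(T_i)_\forall$-structure extending that of $F$, and
\item $\Ll_i$-embeddings $e_{ij} : E_j \to R_i$ over $K_j(t_j)$, for
  $1 \le j \le N$.
\end{itemize}

Let $X_j$ be the set of field embeddings $E_j \to \Omega$ over
$K_j(t_j)$, so that $e_{ij} \in X_j$ and $|X_j| \le d$.  By
Fact~\ref{regular}, $R/K_j(t_j)$ is regular.  Hence every automorphism
of $K_j(t_j)^{alg}$ over $K_j(t_j)$ extends to an element of $G =
\Aut(\Omega/R)$, and $G$ acts transitively on $X_j$.

The action of $G$ on $X_1 \sqcup \cdots \sqcup X_N$ factors through a
finite quotient.  Choose $n$ elements of this quotient uniformly and
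independently, and lift them to $\sigma_1, \ldots, \sigma_n \in G$.  For
fixed $j$, the maps $\sigma_i \circ e_{ij}$ are $n$ independent uniform
elements of $X_j$.  So the event
\begin{equation}\label{agree}
  \sigma_1 \circ e_{1j} = \sigma_2 \circ e_{2j} = \cdots = \sigma_n \circ e_{nj} \tag{$*$}
\end{equation}
has probability $|X_j|^{1-n} \ge d^{1-n}$.  By linearity of expectation,
some choice of the $\sigma_i$ satisfies \eqref{agree} for at least
$N/d^{n-1}$ values of $j$.  For this choice let
\[ F' = \bigcap_{i=1}^n \sigma_i(R_i), \]
with the $\Ll_i$-structure carried over from $R_i$ by $\sigma_i$.  This
is a model of $T^0$ extending $F$.  Whenever \eqref{agree} holds, the
common map sends $E_j$ into $F'$, fixes $K_j$, and is an
$\Ll_i$-embedding for every $i$.
\end{proof}

One cannot expect to embed all of the $E_j$.  For example, take two
orderings, $F = K_j = \Qq$, and $E_j = \Qq(\sqrt{2})$, with the
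orderings agreeing on $E_j$ exactly when $j$ is even.

\begin{corollary}\label{amalgam}
Let $E$ and $F$ be extensions of $K \models T^0$, with $F/K$ regular.
Then $E$ embeds over $K$ into a model of $T$ extending $F$.  In
particular, if $K$ is relatively algebraically closed in $\Mm$ and $E$
is small, then $E$ embeds into $\Mm$ over $K$.
\end{corollary}
\begin{proof}
By compactness we may assume $E/K$ is finitely generated.  Apply
Lemma~\ref{average} with $N = 1$, noting that $1/d^{n-1} > 0$.  For the
last statement, take $F = \Mm$ and use model completeness and
saturation.
\end{proof}

\begin{corollary}\label{consistent}
Let $M \preceq M' \models T$, let $c$ be a finite tuple from $M'$, and
let $A_0, A_1, \ldots$ be enumerated subfields of $M'$ which all have
the same quantifier-free type over $c$.  Suppose that $A_j \preceq M$
and $c \forkindep^\ACF_{A_j} M$ for every $j \ge 1$.  If $M' \models
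\phi(c;A_0)$, then $\{\phi(x;A_j) : j \ge 1\}$ is not $k$-inconsistent
for any $k$.
\end{corollary}
\begin{proof}
Write $\phi(x;z)$ as $\exists y\, \theta(x,y,z)$ with $\theta$
quantifier-free, and take $b$ in $M'$ with $\theta(c,b,A_0)$.  The field
$E = A_0(c,b)$ has some finite degree $d$ over a purely transcendental
extension of $A_0(c)$.  Let $K_j = A_j(c)$, and transport $E$ along the
isomorphism $A_0(c) \cong K_j$ to get an extension $E_j$ of $K_j$.

For $j \ge 1$, the field $F = M(c)$ is regular over $K_j$, by
Fact~\ref{regular}.  Lemma~\ref{average} with $N = kd^{n-1}$ gives an
extension of $M(c)$ in which $c$ satisfies $k$ of the formulas $\exists
y\, \theta(x,y,A_j)$.  As $M$ is existentially closed, these $k$
formulas have a common solution in $M$.
\end{proof}

\section{The Independence Property and Burden}\label{sec-burden}
Let $|x|_i < |y|_i$ be a quantifier-free $\Ll_i$-formula expressing $x^2
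<_i y^2$ if $T_i$ is RCF, and $v_i(x) > v_i(y)$ otherwise.

\begin{lemma}\label{approx}
Let $M \preceq \Mm$.  For each $i$, let $\theta_i(x)$ be a
quantifier-free $\Ll_i$-formula over $M$ in one variable, with
infinitely many solutions in $\Mm_i$.  Then $\bigwedge_i \theta_i(x)$
has a solution in $M$.
\end{lemma}
\begin{proof}
Each $\theta_i$ has a solution in $\Mm_i$ that is transcendental over
$M$.  These solutions make $M(t)$ into an extension of $M$ in which $t$
satisfies every $\theta_i$.  Now use existential closedness.
\end{proof}

\subsection{The independence property}
\begin{theorem}\label{thm-ip}
Every completion of $T$ has the strict order property.  It has the
independence property if and only if $n > 1$.
\end{theorem}
\begin{proof}
Fix $M \preceq \Mm$.  Lemma~\ref{approx} gives a non-zero $u \in M$ with
$|u|_1 < |1|_1$.  Its powers form an infinite chain in the partial order
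$|x|_1 < |y|_1$, so the strict order property holds.  If $n = 1$, then
$T = T_1$ is NIP.

Suppose $n > 1$.  Let $\theta_i(y)$ be $|y|_i < |1-y|_i$, and let
$\phi(x;z)$ be
\[ \exists y : (x - z)(y^2 - y) = 1 \wedge \theta_1(y) \wedge \theta_2(y). \]
Given $N$, choose $a_1, \ldots, a_N \in M$ with $a_l - a_j \notin
\{0,4\}$ whenever $l \ne j$.  We show that $\phi$ shatters these
elements.  Let $L$ be the splitting field over $M(t)$ of the polynomials
$P_j = Y^2 - Y - 1/(t - a_j)$, and write the roots of $P_j$ as $y_j$ and
$1 - y_j$.  For $l \ne j$, the discriminant $1 + 4/(t-a_l)$ is finite
and non-zero at $t = a_j$, so $P_l$ splits in $M^{alg}((t - a_j))$ by
Hensel's lemma.  But $P_j$ does not split there, since its roots would
have order $-1/2$.  Hence $L/M(t)$ has an automorphism that swaps the
roots of $P_j$ and fixes the other $y_l$.

For each $i$, send $t$ to an element of $\Mm_i$ that is transcendental
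over $M$ and larger in $|\cdot|_i$ than every element of $M$.  Then
$1/(t - a_j)$ is infinitesimal.  By Hensel's lemma or real closedness,
$P_j$ has a root in $\Mm_i$ near $0$ and a root near $1$, and only the
first satisfies $\theta_i$.  So $L$ embeds into $\Mm_i$, and by
composing with the swaps we can prescribe, for each $j$, which root of
$P_j$ satisfies $\theta_i$.

Given $S \subseteq \{1,\ldots,N\}$, we can therefore make $L$ into an
extension of $M$ in which $\theta_1$ selects $y_j$ for all $j$, while
$\theta_2$ selects $y_j$ exactly for $j \in S$.  A model of $T$
extending $L$ is an elementary extension of $M$, and it satisfies
$\phi(t;a_j)$ exactly for $j \in S$.
\end{proof}

\subsection{Computing the burden}
An \emph{inp-pattern} of depth $\kappa$ in the variables $x$ is an array
$(\phi_r(x;a_{r,j}))_{r < \kappa, j < \omega}$ in which row $r$ is
$k_r$-inconsistent for some $k_r < \omega$, while every choice of one
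formula from each row is consistent.  The \emph{burden} of affine
$m$-space is the supremum of the depths of inp-patterns with $|x| = m$.
If this is finite for all $m$, then the theory is strong and NTP$_2$, by
the definitions of these notions \cite{Adler, Ch}.

\begin{theorem}\label{thm-burden}
In every completion of $T$, affine $m$-space has burden $mn$.  Hence $T$
is strong and NTP$_2$.
\end{theorem}
\begin{proof}
For the lower bound, take distinct $a_1, \ldots, a_N \in \Mm$, with $N
\ge 2$.  For each $i$, let $\epsilon_i$ be a non-zero difference $a_j -
a_{j'}$ that is smallest in $|\cdot|_i$, divided by $2$ if $T_i$ is RCF.
Consider the $mn$ rows
\[ \bigl( |x_l - a_j|_i < |\epsilon_i|_i \bigr)_{1 \le j \le N}
\qquad (1 \le l \le m,\ 1 \le i \le n). \]
Each row is 2-inconsistent.  Each path is consistent, by
Lemma~\ref{approx} applied to each coordinate $x_l$.  Since $N$ is
arbitrary, compactness gives an inp-pattern of depth $mn$.

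Now suppose $(\phi_r(x;a_{r,j}))$ is an inp-pattern of depth $mn + 1$
with $|x| = m$.  We may take $\Mm$ to be the reduct of a monster model
with Skolem functions.  By Ramsey's theorem and compactness, we may
assume that $j$ ranges over $\Qq$ and that the rows are mutually
indiscernible in the Skolem language.  For $S \subseteq \Qq$, let $H(S)
\preceq \Mm$ be the Skolem hull of the columns indexed by $S$.

Choose $c$ satisfying $\phi_r(x;a_{r,0})$ for all $r$, and let $M =
H(\Qq_{>0})$.  The ideal of $c$ over $M$ is finitely generated, so $c
\forkindep^\ACF_{H(S)} M$ for some finite non-empty $S \subseteq
\Qq_{>0}$.  Let $\delta = \min S$.  For $0 \le j < \delta$, let
$A_{r,j}$ be the Skolem hull of $a_{r,j}$ together with the columns in
$S$, enumerated by Skolem terms.  If $0 < j < \delta$, then $H(S)
\subseteq A_{r,j} \preceq M$, and so $c \forkindep^\ACF_{A_{r,j}} M$.

The rows $(A_{r,j})_{0 \le j < \delta}$ are mutually indiscernible in
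$\Mm$, and hence in each $\Mm_i$.  By Fact~\ref{local}(b), at most $m$
of them fail to be indiscernible over $c$ in any given $\Mm_i$.  There
are $mn+1$ rows, so some row $r$ is indiscernible over $c$ in every
$\Mm_i$.  Its terms then have the same quantifier-free type over $c$ in
$\Mm$.  Corollary~\ref{consistent}, with $A_0 = A_{r,0}$, shows that
$\{\phi_r(x;a_{r,j}) : 0 < j < \delta\}$ is not $k_r$-inconsistent.
This is a contradiction.
\end{proof}

\section{Forking and Dividing}\label{sec-forking}
We use three standard properties of forking, valid in any theory.  A
formula that divides over $C$ also divides over $\acl(C)$.  If $a
\forkindep_C B$, then $a \forkindep_C \acl(BC)$.  A global type that
does not divide over $C$ does not fork over $C$.  In the next two
lemmas, $a$ is a finite tuple and $B, C$ are small sets, all in $\Mm$.

\begin{lemma}\label{up}
If $a \forkindep^{T_i}_C B$ for every $i$, then $a \forkindep_C B$.
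\end{lemma}
\begin{proof}
Let $K$ be the relative algebraic closure in $\Mm$ of the field
generated by $BC$.  Then $a \forkindep^{T_i}_C K$.  By extension, there
is $a_i$ in $\Mm_i$ with the same $\Ll_i$-type as $a$ over $K$ and with
$a_i \forkindep^{T_i}_C \Mm$.  Lemma~\ref{free}(b) gives $a_i
\forkindep^\ACF_C \Mm$.  As $\Mm/K$ is regular, Fact~\ref{regular}
identifies every field $\Mm(a_i)$ with $\Frac(K(a) \otimes_K \Mm)$.  We
thus get a single extension $\Mm(c) \models T^0$ of $\Mm$, whose
$\Ll_i$-reduct is isomorphic to $\Mm(a_i)$ over $\Mm$ via $c \mapsto
a_i$.

The map $a \mapsto c$ gives an isomorphism $K(a) \to K(c)$ over $K$, and
$\Mm(c)/K(c)$ is regular.  By Corollary~\ref{amalgam}, this isomorphism
extends to an embedding of $\Mm$ into some $M' \models T$ extending
$\Mm(c)$.  This embedding and the inclusion $\Mm \subseteq M'$ are both
elementary.  So the global type $q = \tp(c/\Mm)$, computed in $M'$,
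extends $\tp(a/K)$.

It remains to see that $q$ does not divide over $C$.  Take a formula in
$q$.  After adding dummy parameters, it has the form $\phi(x;A_0)$ for a
small $A_0 \preceq \Mm$ containing $C$.  Let $A_0, A_1, \ldots$ be any
$C$-indiscernible sequence in $\Mm$.  By Fact~\ref{local}(c), it is
indiscernible over $a_i$ in $\Mm_i$ for each $i$, so the $A_j$ have the
same quantifier-free type over $c$.  Also $C \subseteq A_j \preceq \Mm$,
so $c \forkindep^\ACF_{A_j} \Mm$.  By Corollary~\ref{consistent}, the
sequence does not witness dividing.
\end{proof}

\begin{lemma}\label{down}
If $\tp(a/BC)$ does not divide over $C$, then $a \forkindep^{T_i}_C B$
for every $i$.
\end{lemma}
\begin{proof}
Suppose the conclusion fails, say for $i = 1$.  Let $K$ be the relative
algebraic closure in $\Mm$ of the field generated by $C$.  By
Fact~\ref{local}(d), some quantifier-free $\Ll_1$-formula in $\tp(a/BC)$
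divides over $C$ in $\Mm_1$, and hence over $K$.  Write it as
$\phi(x;E)$, where $E \preceq \Mm$ is small and contains $BK$, and let
$m = |x|$.

In each $\Mm_i$, choose a sequence $E_{i,0}, E_{i,1}, \ldots$ of
$K$-conjugates of $E$ that is algebraically independent over $K$.  For
$i > 1$, use Lemma~\ref{free}(a).  For $i = 1$, use Lemma~\ref{witness},
so that $\phi$ is $(m+1)$-inconsistent along the sequence.  Since $E/K$
is regular, each of the $n$ sequences generates a copy of
\[ F = \Frac(E \otimes_K E \otimes_K \cdots). \]
Give $F$ the $\Ll_i$-structure coming from the $i$th sequence.  Then $F
\models T^0$, and the natural maps $f_0, f_1, \ldots : E \to F$ are
embeddings over $K$.  By Corollary~\ref{amalgam}, we may assume $F
\subseteq \Mm$.  The $f_r$ are elementary by model completeness, so
$f_r(E) \equiv_K E$ in $\Mm$.

The sequences $(f_r(E))_r$ and $(E_{1,r})_r$ have the same
quantifier-free $\Ll_1$-type.  Therefore $\{\phi(x;f_r(E)) : r <
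\omega\}$ is $(m+1)$-inconsistent in $\Mm_1$.  As $\phi$ is
quantifier-free, the same is true in $\Mm$.  So $\phi(x;E)$ divides over
$C$ in $\Mm$, contrary to assumption.
\end{proof}

\begin{theorem}\label{thm-char}
For small $A, B, C \subseteq \Mm$, the following are equivalent:
\begin{description}
\item[(a)] $\tp(A/BC)$ does not fork over $C$.
\item[(b)] $\tp(A/BC)$ does not divide over $C$.
\item[(c)] $A \forkindep^{T_i}_C B$ for all $i$.
\end{description}
\end{theorem}
\begin{proof}
Each condition holds for $A$ if and only if it holds for all finite
tuples from $A$.  Trivially (a) implies (b).  Lemma~\ref{down} shows
that (b) implies (c), and Lemma~\ref{up} shows that (c) implies (a).
\end{proof}

\begin{theorem}\label{thm-div}
Let $C \subseteq \Mm$ be small.  No complete type over $C$ forks over
$C$, and a formula forks over $C$ if and only if it divides over $C$.
\end{theorem}
\begin{proof}
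A complete type over $C$ never divides over $C$, so by
Theorem~\ref{thm-char} it does not fork over $C$.  Since $T$ is NTP$_2$
by Theorem~\ref{thm-burden}, Fact~\ref{ck} applies.
\end{proof}

\end{document}
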